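\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\cgS}{\mathcal{S}}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\title[A formula for triangle-free segment graphs]{A formula for triangle-free families of segments with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Erd\H{o}s, Pawlik et al.\ proved that triangle-free intersection graphs of line segments in the plane can have arbitrarily large chromatic number.
We give a short proof with no recursive construction and no induction on the number of colors.
The segments are indexed by finite sequences of positive integers, and their endpoints are given by a closed formula.
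The bound on the chromatic number comes from a single extremal choice and compactness.
\end{abstract}

\maketitle

\section{Introduction}

A coloring of the vertices of a graph $G$ is \emph{proper} if the two ends of every edge get different colors, and the \emph{chromatic number} $\chi(G)$ is the least number of colors in such a coloring.
We call $G$ \emph{triangle-free} when no three of its vertices are pairwise adjacent.
These terms are applied to a family of sets through its \emph{intersection graph}, in which two members of the family are adjacent when they have a point in common.

Triangle-free graphs have unbounded chromatic number, by the classical examples of Zykov \cite{Zyk49} and Mycielski \cite{Myc55}.
For triangle-free families of geometric objects, the situation depends on the objects.
The chromatic number is bounded for axis-parallel rectangles in the plane, by a theorem of Asplund and Gr\"unbaum \cite{AG60}, and unbounded for axis-parallel boxes in space, by a construction of Burling \cite{Bur65}.
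The case of segments in the plane was raised by Erd\H{o}s (see \cite[Problem 1.9]{Gya87}) and settled by Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak \cite{PKK+14}, who represented Burling's graphs by segments.

The proof in \cite{PKK+14} is an induction with a strengthened hypothesis.
Along with the segments, it maintains a system of auxiliary rectangles called probes.
Each step inserts rescaled copies of the previous configuration, adds new segments, and rebuilds the probes.
The same authors \cite[Section 4]{PKK+13} recast this induction as a strategy in an on-line coloring game on intervals, whose game tree is then drawn in the plane.
Krawczyk and Walczak \cite{KW17} developed that idea into a general method.
Further descriptions of Burling's graphs are given by Pournajafi and Trotignon \cite{PT23} and by Abrishami et al.\ \cite{ABD+26}.

We prove the theorem of Pawlik et al.\ using one countable graph, whose edges are defined by a pair of inequalities.
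The absence of triangles takes one line to check, colorings with finitely many colors are excluded by one extremal choice, and the segments are written down directly.
There are no probes or strategies, and no invariant has to be maintained.
The only outside result we use is the compactness theorem of de Bruijn and Erd\H{o}s \cite{BE51}: for finite $k$, a graph has a proper $k$-coloring whenever all its finite subgraphs do.

The closest earlier work is the on-line approach of \cite{PKK+13,KW17}.
Our graph can be read as an infinite game graph in the sense of \cite{KW17}, and the encoding of a tree by nested intervals comes from those papers.
Adding a common neighbor to vertices of distinct colors is the idea behind Zykov's graphs and the lower bound for on-line coloring of forests due to Bean \cite{Bea76}.
Passing to a part of an ordered set that carries the fewest colors is a standard device of infinite combinatorics.
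What we add is the arithmetic description of the graph and of the segments, which lets this device replace the induction.

\section{Proof}\label{sec:proof}

\begin{theorem}[Pawlik et al.\ \cite{PKK+14}]\label{thm:main}
For each positive integer\/ $k$, some finite triangle-free family\/ $\cgS$ of line segments in the plane satisfies\/ $\chi(\cgS)>k$.
\end{theorem}

A \emph{word} is a non-empty finite sequence of positive integers.
We write $|w|$ for the length of a word $w$, and $u\sqsubset w$ when $u$ is a proper prefix of $w$.
For $w=(a_1,\ldots,a_n)$, define three numbers $b(w)<h(w)<t(w)$ by
\[
b(w)=\sum_{i=1}^{n-1}\frac{a_i}{3^i},\qquad
h(w)=\sum_{i=1}^{n}\frac{a_i}{3^i},\qquad
t(w)=h(w)+\frac{2}{3^{n+1}}.
\]
Let $G$ be the graph on all words that has an edge $uw$ whenever
\[
u\sqsubset w\qquad\text{and}\qquad b(w)<t(u)\leq h(w).
\]
One may think of a climber who gains height $a_i/3^i$ in the $i$th step and, after each step, makes a mark slightly overhead.
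The word $w$ is joined to its prefix $u$ when the mark $t(u)$ is first reached in the last step of $w$.

If $u\sqsubset w$, then $t(u)$ and $h(w)$ are integer multiples of $3^{-|w|}$, while $t(w)$ lies strictly between $h(w)$ and the next such multiple.
Hence
\begin{equation}\label{eq:round}
t(u)\leq h(w)\iff t(u)\leq t(w)\qquad\text{for }u\sqsubset w.
\end{equation}

\begin{lemma}\label{lem:graph}
The graph\/ $G$ is triangle-free and has no proper coloring with finitely many colors.
\end{lemma}

\begin{proof}
A triangle would consist of words $u\sqsubset v\sqsubset w$ with $t(u)\leq h(v)\leq b(w)<t(u)$, which is absurd.

Say that $v$ is \emph{under} $u$ if $u\sqsubset v$ and $t(v)<t(u)$.
This relation is transitive.
Appending $1$ to any word $u$ gives a word under $u$, because $1+\frac23<2$.

Suppose that $G$ is properly colored with finitely many colors.
Choose a word $u$ under which the fewest colors occur, and call these colors $1,\ldots,r$.
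By transitivity and minimality, all of them occur under every word that is under $u$.
So we can pick $v_1$ of color $1$ under $u$, then $v_2$ of color $2$ under $v_1$, and so on up to $v_r$.
We have
\[
h(v_r)<t(v_r)<\cdots<t(v_1)<t(u).
\]
Let $w$ be obtained by appending to $v_r$ the positive integer $3^{|v_r|+1}\bigl(t(v_1)-h(v_r)\bigr)$.
Then $b(w)=h(v_r)$ and $h(w)=t(v_1)$, so $w$ is adjacent to all of $v_1,\ldots,v_r$ and has none of the colors $1,\ldots,r$.
But $h(w)<t(u)$, so $w$ is under $u$ by \eqref{eq:round}, a contradiction.
\end{proof}

For $\epsilon>0$ and $w=(a_1,\ldots,a_n)$, let $S(w)$ be the segment with endpoints
\[
\bigl(x(w),\,t(w)\bigr)\quad\text{and}\quad\bigl(x(w)+\epsilon^{2n+1},\,b(w)\bigr),
\qquad\text{where}\quad x(w)=\sum_{i=1}^{n}a_i\epsilon^{2i}.
\]

\begin{lemma}\label{lem:segments}
Let\/ $u$ and\/ $w$ be distinct words.
For all sufficiently small\/ $\epsilon$, the segments\/ $S(u)$ and\/ $S(w)$ are distinct, and they meet if and only if\/ $uw$ is an edge of\/ $G$.
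\end{lemma}

\begin{proof}
If neither word is a prefix of the other, let $i$ be the first position at which they differ.
Then $|x(u)-x(w)|\geq\epsilon^{2i}-O(\epsilon^{2i+2})$, while both segments have width at most $\epsilon^{2i+1}$.
So they are disjoint for small $\epsilon$.

Otherwise, we may assume $u\sqsubset w$.
Let $m=|u|$, and let $I$ be the projection of $S(w)$ to the horizontal axis.
All $x\in I$ satisfy $0<x-x(u)=O(\epsilon^{2m+2})$, whereas $S(u)$ descends from height $t(u)$ to height $b(u)$ over the width $\epsilon^{2m+1}$.
Thus, for small $\epsilon$, the segment $S(u)$ passes over all of $I$, at heights that are strictly less than $t(u)$ and within $O(\epsilon)$ of it.

Consequently, for small $\epsilon$, these heights are all less than $b(w)$ if $t(u)\leq b(w)$, and all greater than $t(w)$ if $t(u)>t(w)$.
In both cases the segments are disjoint.
In the remaining case $b(w)<t(u)\leq t(w)$, these heights lie strictly between $b(w)$ and $t(w)$, so $S(w)$ starts above $S(u)$, ends below it, and hence crosses it.
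By \eqref{eq:round}, this case occurs exactly when $uw$ is an edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:graph} and compactness, some finite set $W$ of words induces a triangle-free subgraph of $G$ with chromatic number greater than $k$.
Choose $\epsilon$ so small that Lemma \ref{lem:segments} applies to every pair of words in $W$, and take $\cgS=\{S(w)\colon w\in W\}$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Compactness gives no bound on the size of $\cgS$.
If one is wanted, the doubling argument of \cite{Bur65,PKK+14} can be run inside $G$.
It shows that we may take for $W$ the set $W_k$ of words $w$ with $|w|\leq 2^k$ and $t(w)<\frac23$.

To see this, allow $u$ to be the empty sequence, with $t(u)=\frac23$, so that $W_k$ consists of the words of length at most $2^k$ under it.
Call $v_1,\ldots,v_j$ a \emph{chain under} $u$ if each term of $u,v_1,\ldots,v_j$ after the first is under its predecessor.
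The proof of Lemma \ref{lem:graph} provides such a chain with a common neighbor that is under $u$ and has length $|v_j|+1$.
Fix a proper coloring of $W_k$.
We claim that if $u$ is empty or in $W_k$, and $|u|+2^j-1\leq 2^k$, then there is a chain $v_1,\ldots,v_j$ under $u$ with $j$ distinct colors and $|v_j|\leq|u|+2^j-1$.
For $j=1$, append $1$ to $u$.
To pass from $j$ to $j+1$, apply the claim to $u$ and then to $v_j$.
The second chain and its common neighbor are $j+1$ words under $v_j$ with distinct colors and of length at most $|u|+2^{j+1}-1$, so one of them can serve as $v_{j+1}$.
Finally, for $j=k$ and $u$ empty, the chain and its common neighbor use $k+1$ colors.

Words in $W_k$ have $a_i<3^i$ for all $i$, so $|W_k|\leq 3^{4^k}$.
This is weaker than the size bound $O(2^{2^{k-1}})$ of \cite{PKK+14}, but it also yields triangle-free families of $n$ segments with chromatic number $\Omega(\log\log n)$.

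The same formula works for L-shapes, for which the analogue of Theorem \ref{thm:main} is proved in \cite{PKK+13}.
Replace $S(w)$ by the top and left sides of its bounding rectangle, with the left side shortened by $\epsilon$ at the bottom.
The horizontal projections do not change.
For $u\sqsubset w$ and small $\epsilon$, the two shapes meet exactly when $b(w)+\epsilon\leq t(u)\leq t(w)$, that is, when $uw$ is an edge.

The novelty of this note lies in the proof rather than in the kind of graphs it produces.
Indeed, Abrishami et al.\ \cite{ABD+26} showed that each of Burling's graphs is an induced subgraph of every finite triangle-free segment intersection graph with sufficiently large chromatic number, so no construction can avoid them.

\section{Problems}

Pawlik et al.\ \cite{PKK+14} asked how fast the chromatic number can grow with the number $n$ of segments.
To our knowledge, the best upper bound is still $O(\log n)$, which comes from the work of McGuinness \cite{McG00}; see \cite{Tom26} for a recent account.
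In particular, the following case of their question appears to be open.

\begin{problem}
Do $O(\log\log n)$ colors suffice for every triangle-free family of $n$ segments in the plane?
\end{problem}

Walczak \cite{Wal20} proved that they suffice for L-shapes.
By the remark on L-shapes above, a counterexample cannot be found among the subgraphs of $G$.

\end{document}
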